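\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\tz}{\mathbb{T}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{{\rm dist}\,}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\def\beginpf{\noindent {\bf Proof.} \ }

\title[The Feichtinger conjecture in $K^p_\Theta$]
{The Feichtinger conjecture for reproducing kernels\\
in $K^p_\Theta$ holds if and only if $p\le2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy space, inner function, model subspace, reproducing kernel,
interpolating sequence, Feichtinger conjecture, two weight inequality}
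\subjclass[2020]{30H10, 30J05, 30E05, 42B20, 46B15.}

\begin{document}
\begin{abstract}
We find all exponents $p\in(1,\infty)$ for which the Feichtinger conjecture is
true for reproducing kernels in the model subspaces $K^p_\Theta$ of the Hardy
space $H^p$. If $p\le2$, then for every inner function $\Theta$, each $p$-Bessel
sequence of points is a finite union of interpolating sequences for
$K^p_\Theta$. If $p>2$, this fails, even with interpolation weakened to uniform
minimality, and we characterize the sequences that do split. The case $p=2$
follows from the theorem of Marcus, Spielman and Srivastava. The proofs for
$p\ne2$ are independent of that theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $q=p/(p-1)$. A sequence $\{h_n\}$ of unit vectors in a space
$L^q$ is called {\it $p$-Bessel}, with bound $B$, if
$\sum_n|\langle f,h_n\rangle|^p\le B^p\|f\|_p^p$ for all $f\in L^p$. Equivalently,
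\begin{equation}\label{upper}
\Big\|\sum_n c_nh_n\Big\|_q\le B\|c\|_q
\end{equation}
for all finite sequences $c=\{c_n\}$. If, in addition, the left-hand side is
bounded below by a positive multiple of $\|c\|_q$, we call $\{h_n\}$ a
{\it $p$-Riesz sequence}. When $p=2$, these are the Bessel sequences and the
Riesz basic sequences of Hilbert space theory.

Feichtinger conjectured that a Bessel sequence of unit vectors is always a finite
union of Riesz basic sequences. This turned out to be equivalent to the
Kadison--Singer problem \cite{cclv,ct}, and was proved by Marcus, Spielman and
Srivastava \cite{mss}. Their method belongs to Hilbert space. In $L^q$, the
restricted invertibility theorems of Bourgain and Tzafriri \cite{bt} select a
subset of positive proportion, rather than a partition.

For reproducing kernels, the question is a classical one at every exponent. The
$p$-Bessel property is a Carleson-type embedding, and the $p$-Riesz property
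means that the points form an interpolating sequence. In $H^p$, a sequence
generating a Carleson measure is a finite union of interpolating sequences,
whatever $p$ is. Baranov and Dyakonov \cite{bd} proposed the model subspaces as a
setting in which to test the conjecture or to look for a counterexample. We shall
see that a counterexample exists there as soon as $p>2$, and that none exists for
$p<2$.
\bigskip

\section{Main results}

Let $\Theta$ be a nonconstant inner function in the unit disk $\dd$, and let $m$
be normalized Lebesgue measure on the circle $\tz$. The {\it model subspace}
$$
K^p_\Theta=H^p\cap\Theta\,\overline{zH^p}
$$
is the range of the bounded projection $P_\Theta=P_+-\Theta P_+\overline\Theta$ on
$L^p(m)$, where $P_+$ is the Riesz projection. Evaluation at $\lambda\in\dd$ is
represented on $K^p_\Theta$ by the kernel
$$
k_\lambda(z)=\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline\lambda z}
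\in K^q_\Theta .
$$
We put $\tilde k_\lambda=k_\lambda/\|k_\lambda\|_q$. The sequence
$\{\tilde k_{\lambda_n}\}$ is $p$-Bessel exactly when the operator
$f\mapsto\{f(\lambda_n)/\|k_{\lambda_n}\|_q\}$ maps $K^p_\Theta$ into $\ell^p$. It
is $p$-Riesz exactly when this operator is also onto, that is, when
$\{\lambda_n\}$ is {\it interpolating} for $K^p_\Theta$. See \cite{ah} for earlier
work on such sequences.

For $p=2$, the splitting was obtained in \cite{bd} in two cases. The first is that
of points satisfying the Hruscev--Nikol'skii--Pavlov condition \cite{hnp}
\begin{equation}\label{hnp}
\sup_n|\Theta(\lambda_n)|<1 .
\end{equation}
The second is that of a {\it one-component} $\Theta$, for which some sublevel set
$\{|\Theta|<\vep\}$, $0<\vep<1$, is connected. Blaschke products with sparse zeros
were treated by Belov, Mengestie and Seip \cite{bms}, and the general case with
$p=2$ is contained in \cite{mss}. For $p\ne2$ we know of no earlier result
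covering all inner functions.

We begin with the counterexample. Recall that a sequence of unit vectors is
{\it uniformly minimal} if the distances from each of them to the span of the
others are bounded away from zero. Every $p$-Riesz sequence has this property, and
so does every normalized basic sequence.

\begin{Thm}\label{thmA}
For each $p>2$ there are an interpolating Blaschke product $\Theta$, with zeros
accumulating only at $1$, and a $p$-Bessel sequence $\{\tilde k_{\lambda_n}\}$
that is not a finite union of uniformly minimal sequences.
\end{Thm}

On the other side of $p=2$, no restriction on $\Theta$ or on the points is needed.

\begin{Thm}\label{thmB}
Let $1<p\le2$ and let $\Theta$ be any inner function. Then each $p$-Bessel
sequence $\{\tilde k_{\lambda_n}\}$ is a finite union of $p$-Riesz sequences. The
number of pieces and their lower bounds depend only on $p$ and on the Bessel
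bound.
\end{Thm}

The proof also identifies the only obstruction for $p>2$.

\begin{Thm}\label{thmC}
Let $p>2$ and let $\Theta$ be any inner function. A $p$-Bessel sequence
$\{\tilde k_{\lambda_n}\}$ is a finite union of $p$-Riesz sequences if and only if
there is a $\delta>0$ such that, for all finite sequences $c$,
\begin{equation}\label{D}
\big\|\sup_n|c_n\tilde k_{\lambda_n}|\big\|_q\ge\delta\|c\|_q .
\end{equation}
\end{Thm}

By a result of Dor \cite{dor}, condition \eqref{D} says that there are pairwise
disjoint sets $E_n\subset\tz$ with
$\inf_n\int_{E_n}|\tilde k_{\lambda_n}|^q\,dm>0$. It holds automatically in the
two cases considered in \cite{bd}, and so we obtain

\begin{Cor}\label{cor}
Suppose that $\Theta$ is one-component or that \eqref{hnp} holds. Then, for every
$p\in(1,\infty)$, each $p$-Bessel sequence $\{\tilde k_{\lambda_n}\}$ is a finite
union of $p$-Riesz sequences.
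\end{Cor}

We take all $\lambda_n$ in $\dd$. One may also admit points $\zeta\in\tz$ at which
$k_{r\zeta}$ converges in $H^q$ as $r\to1$, since these can be replaced by interior
points with an arbitrarily small total error.

The $p$-Bessel property is a two weight inequality for the Cauchy transform. For
$p=2$ such inequalities were characterized in \cite{lssu,lac,hyt,lssuw}, while for
$p\ne2$ partial results appear in \cite{sw}. We neither use nor give a
characterization, and we do not describe the Riesz bases of kernels when
\eqref{hnp} fails. Our approach is to show that, after a first partition, the
relevant matrix is the sum of a small operator and a matrix that remains bounded
when its entries are replaced by their moduli. Matrices of the latter kind can be
paved by the elementary method of Berman, Halpern, Kaftal and Weiss \cite{bhkw}.

Theorem \ref{thmA} is proved in Section 3. Section 4 establishes an inequality for
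the Haar coefficients of a two weight Hilbert transform. In Section 5 it is used
to split systems of Cauchy kernels, and in Section 6 we return to model subspaces.

We write $A\lesssim A'$ if $A\le CA'$, where $C$ depends only on $p$ and on the
bounds assumed in the statement being proved. The relation $A\asymp A'$ means
that both $A\lesssim A'$ and $A'\lesssim A$. The average of a function $f$ over a
set $E$, with respect to the measure at hand, is denoted by $f_E$; it is zero if
$E$ is a null set.
\bigskip

\section{Proof of Theorem \ref{thmA}}

We first give an example on $\Omega_N=\{-1,1\}^N$ with the uniform probability
$\mathbb P$. A {\it node} is a set $I$ obtained by fixing the first $k$
coordinates, $0\le k<N$. The next coordinate divides it into halves $I_\pm$. Let
$h_I=\one_{I_+}-\one_{I_-}$, assume that $N\ge2^p$, and put
$$
\theta=N^{-1/p},\qquad u_I=\mathbb P(I)^{-1/q}\,(h_I+\theta\one_I).
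$$

\begin{Lem}\label{model}
Let $p>2$. Then $\|u_I\|_q\asymp1$ and $\|\sum c_Iu_I\|_q\lesssim\|c\|_q$, uniformly
in $N$. For each $r$ there are numbers $\vep_r(N)$, tending to zero as
$N\to\infty$, with the following property. Whenever the nodes are divided into
$r$ classes, some $u_J$ lies within $\vep_r(N)$ of the span of the other vectors
in its class.
\end{Lem}

\beginpf
Since $\theta\le1/2$, we have $\|u_I\|_q\asymp1$. As $q<2$, martingale differences
satisfy $\|\sum d_k\|_q^q\lesssim\sum\|d_k\|_q^q$, which handles the terms with
$h_I$. Each point lies in $N$ nodes, so by H\"older's inequality the terms with
$\one_I$ contribute at most $\theta N^{1/p}\|c\|_q=\|c\|_q$.

Given $r$ classes, there is one, say $\mathcal S$, such that the number $T$ of its
nodes containing a random point satisfies $\mathbb P(T\ge N/r)\ge1/r$. For
$J\in\mathcal S$, let $T_J$ count only the nodes strictly inside $J$. Fix
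$\gamma\in(2/p,1)$, put $L=\lceil N^\gamma\rceil$, and choose $J\in\mathcal S$
maximizing $\pi=\mathbb P(T_J\ge L\mid J)$. Successive conditioning gives
$\mathbb P(T\ge1+kL)\le\pi^k$. Taking $k=\lfloor(N/r-1)/L\rfloor$, we see that
$\pi\ge r^{-1/k}\to1$.

Let $\|f\|_p\le1$, and let $f$ annihilate all $u_I$ with $I\in\mathcal S$ and
$I\subsetneq J$. At these nodes $f_{I_\pm}=(1\mp\theta)f_I$, so that
$$
\tfrac12\big(|f_{I_+}|^2+|f_{I_-}|^2\big)=(1+\theta^2)|f_I|^2 .
$$
At any other node the left-hand side is at least $|f_I|^2$. Induction from the
bottom, followed by H\"older's inequality, yields
\begin{align*}
\tfrac12\big(|f_{J_+}|^2+|f_{J_-}|^2\big)
&\le\big(|f|^2(1+\theta^2)^{-T_J}\big)_J\\
&\le\mathbb P(J)^{-2/p}\big(1-\pi+(1+\theta^2)^{-L}\big)^{1-2/p}.
\end{align*}
Since $\theta^2L\to\infty$, it follows that $\langle f,u_J\rangle\to0$, uniformly in
$f$ and in the partition. The Hahn--Banach theorem completes the proof.
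\qed
\bigskip

We now realize the $u_I$ by reproducing kernels. The idea of placing points in the
gaps of a Cantor set comes from the example in \cite{lsu}. For
$\omega\in\Omega_N$, and for the node $I$ with fixed coordinates
$\omega_1,\dots,\omega_k$, put
$$
t_\omega=\sum_{i=1}^N\omega_i\delta^{i-1},\qquad
\tau_I=\sum_{i=1}^k\omega_i\delta^{i-1}+\theta\delta^k .
$$
As $\delta\to0$, the function $\omega\mapsto(1-\theta^2)\delta^k/(t_\omega-\tau_I)$
tends to $h_I+\theta\one_I$. Define
$$
z_\omega=\exp(i2^{-N}+i\ell t_\omega-\ell\eta),\qquad
\lambda_I=\exp(i2^{-N}+i\ell\tau_I-\ell\eta).
$$
For each $N$ the positive parameters $\delta,\eta,\ell$ will be chosen small, in
this order. Let $\Theta$ be the Blaschke product whose zeros are the $z_\omega$
for all $N\ge2^p$, and let $\nu$ be the measure with mass $1-|z|$ at each zero
$z$. If $\eta$ and $\ell$ are small enough, then $\nu(\dd)\le1$, the $N$th cluster
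of points lies within $2^{-N-4}$ of $\exp(i2^{-N})$, and the sum of
$(1-|z|^2)(1-|z'|^2)|1-\overline zz'|^{-2}$ over all pairs of distinct zeros is
below $1/2$. Thus $\Theta$ is interpolating. By the Shapiro--Shields theorem
\cite{ss} and the decomposition $H^q=K^q_\Theta\oplus\Theta H^q$, the norms of
$L^q(m)$ and $L^q(\nu)$ are equivalent on $K^q_\Theta$.

Identify $L^q(\nu)$ isometrically with the $\ell^q$-sum of the spaces
$L^q(\Omega_N)$. At the zeros of $\Theta$ we have
$k_\lambda(z)=(1-\overline\lambda z)^{-1}$, whence
$$
\lim_{\ell\to0}\ell\,k_{\lambda_I}(z_\omega)=\frac i{t_\omega-\tau_I+2i\eta}.
$$
The $N$th cluster has mass comparable to $2^N\ell\eta$. Hence, as $\ell\to0$, the
$L^q(\nu)$-norm of $k_{\lambda_I}$ on this cluster grows like $\ell^{1/q-1}$,
whereas its norm on the union of the other clusters is $O(2^N)$. Consequently,
given any $\vep_N>0$, we can choose $\delta,\eta,\ell$ so that a scalar multiple of
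each $k_{\lambda_I}$ lies within $\vep_N$ of $u_I$ in $L^q(\nu)$.

If $\sum2^N\vep_N$ is small, the sequence of all $\tilde k_{\lambda_I}$ is
$p$-Bessel by Lemma \ref{model}. For a given $N$ and $r\le N$ there are only
finitely many partitions of the nodes, and each involves one approximating linear
combination. We may therefore take $\vep_N$ so small that the last assertion of
the lemma holds for the kernels, with $C\vep_r(N)+1/N$ in place of $\vep_r(N)$. In
any partition of the whole sequence into $r$ classes, some class occurs in this
assertion for infinitely many $N$. That class is not uniformly minimal.
\qed
\bigskip

\section{Haar functions and the Hilbert transform}

Fix a bounded open interval $I_0$. Let $\mathcal D$ consist of its open dyadic
subintervals down to some fixed generation, and let $X$ be the finite set of their
centers. We identify $I\in\mathcal D$ with $I\cap X$, but $|I|$ is still its
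length. Unless $I$ is minimal, it is the disjoint union of its left half $I_-$, its
center $c_I$ and its right half $I_+$. For $I\ne I_0$, the parent and the sibling
of $I$ are denoted by $\widehat I$ and $I'$. We write $I_x$ for the interval
centered at $x\in X$, and
$$
I^\perp=\bigcup_{I\subseteq L\ne I_0}L'=\{y\in X:\ I_y\cap I=\emptyset\}.
$$
Given measures $\sigma$ and $\omega$ on $X$, put
$$
Hf(x)=\int_{I_x^\perp}\frac{f(y)}{x-y}\,d\sigma(y),\qquad
[f,g]=\int Hf\cdot g\,d\omega .
$$
The kernel of $H$ is antisymmetric. A point of $I$ interacts with all points of
$I^\perp$, and with no center of an interval containing $I$.

We cut each non-minimal $I$ into $I_-$ and $\{c_I\}\cup I_+$, and then cut the
latter set into $\{c_I\}$ and $I_+$. The resulting sets, together with $I_0$, are
called {\it cells}. A cut $j$ divides a cell $A_j$ into a left part $A_j^-$ and a
right part $A_j^+$, and $J_j$ denotes the interval $I$ being cut. For a measure
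$\mu$ on $X$, the corresponding Haar function and martingale difference are
$$
e_j=\frac{\mu(A_j^+)\one_{A_j^-}-\mu(A_j^-)\one_{A_j^+}}{\mu(A_j)},\qquad
\Delta_j\phi=\big(\phi_{A_j^-}-\phi_{A_j^+}\big)e_j .
$$
Cuts with a null part are discarded. We add an index $0$, with $e_0=1$ and
$\Delta_0\phi=\phi_{I_0}$, so that $\phi=\sum_j\Delta_j\phi$. The maximal function
$M\phi$ is taken over the cells; by Doob's inequality it is bounded on $L^r(\mu)$
for $r>1$.

The aim of this section is the following estimate. Here $1<p<\infty$ is arbitrary.

\begin{Prop}\label{abs}
Assume that $H:L^p(\sigma)\to L^p(\omega)$ has norm at most $1$, and that
\begin{equation}\label{Ap}
\sigma(I)^{1/q}\omega(I)^{1/p}\le|I|,\qquad I\in\mathcal D .
\end{equation}
Let $f_i$ and $g_j$ be scalar multiples of the Haar functions $e_i$ for $\sigma$
and $e_j$ for $\omega$, respectively. Put $\Phi=\sum|f_i|$ and $\Psi=\sum|g_j|$.
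Then
$$
\sum_{i,j}\big|[f_i,g_j]\big|\lesssim\|\Phi\|_{L^p(\sigma)}\|\Psi\|_{L^q(\omega)} .
$$
\end{Prop}

The decomposition used below goes back to Nazarov, Treil and Volberg \cite{ntv}.
The use of monotonicity and of a Poisson-type operator with holes follows
\cite{lssu,hyt}. We first treat that operator, by Sawyer's testing method
\cite{saw} in its parallel stopping form (see \cite{hyt}).

\begin{Lem}\label{pois}
Keep the assumptions of Proposition \ref{abs}. For a finite set of indices $j$, let
$J_j\subseteq F_j$ be intervals in $\mathcal D$, and let $\mu=\{\mu_j\}$ be a
measure on the indices such that $\sum_{j:\,J_j=J}\mu_j\le2|J|^p\omega(J)$ for all
$J$. Put
$$
Rf(j)=\int_{F_j^\perp}\frac{f(y)}{(y-c_{J_j})^2}\,d\sigma(y).
$$
If $\|R\one_I\|^p_{L^p(\mu)}\lesssim\sigma(I)$ for all $I\in\mathcal D$, then
$\|Rf\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\sigma)}$.
\end{Lem}

\beginpf
Let $f\ge0$. By symmetry, we consider only the points $y$ to the left of $J_j$. Let
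$a_L$ be the left endpoint of $L$, and let $L^\flat$ be the interval of the same
length adjacent to $L$ on the left (empty if it is not in $\mathcal D$). The sets
$$
E_L=\{j:\ J_j\subseteq L,\ a_L\le a_{F_j}\}
$$
increase with $L$, and are disjoint for disjoint intervals. The part of $Rf$ under
consideration is comparable to
$$
R_0f=\sum_L|L|^{-2}\Big(\int_{L^\flat}f\,d\sigma\Big)\one_{E_L}.
$$
Indeed, if $j\in E_L$ and $y\in L^\flat$, then $y\in F_j^\perp$ and
$|y-c_{J_j}|\le2|L|$. Conversely, if $y\in F_j^\perp$ lies to the left of $J_j$,
then $y\in L_0'=L_0^\flat$ for some $L_0\supseteq F_j$. Take the smallest $L$ with
$J_j\subseteq L\subseteq L_0$ and $y\in L^\flat$. Then $L^\flat\subseteq L_0'$, so
that $j\in E_L$, and $|y-c_{J_j}|\ge|L|/2$.

We claim that $R_0$ is of weak type $(p,p)$. For $t>0$ and $s=0,1,\dots$, put
$t_s=2^{-s/2}t/4$, and call $L$ {\it $s$-bad} if
$\int_{L^\flat}f\,d\sigma>t_s|L|^2$. If $R_0f(j)>t$, then for some $s$ the $s$th
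ancestor of $J_j$ is $s$-bad. Fix $s$, and select the $s$-bad intervals $L$ whose
$L^\flat$ is maximal. Every $s$-bad interval is contained in $L^\flat$ or in $L$ for
a selected $L$. The indices $j$ accounted for by this $L$ therefore have total
measure at most a constant times
$$
(2^{-s}|L|)^p\,\omega(L^\flat\cup L)
\le2^{-sp}t_s^{-p}\,\frac{\omega(L^\flat\cup L)\,\sigma(L^\flat)^{p/q}}{|L|^p}
\int_{L^\flat}f^p\,d\sigma .
$$
The fraction is bounded. For $\omega(L^\flat)$ this is \eqref{Ap}, and for
$\omega(L)$ it follows by applying $H$ to $\one_{L^\flat}$. The selected $L^\flat$
are disjoint, so summation over $L$ and $s$ proves the claim. In particular,
\begin{equation}\label{dualtest}
\|R_0^*\one_E\|_{L^q(\sigma)}\lesssim\mu(E)^{1/q}
\end{equation}
for every set $E$ of indices.

Now let $g\ge0$, and write $g_L$ for its $\mu$-average over $E_L$. Let $\mathcal F$
be the family of principal intervals for the averages $f_L$. It contains $I_0$ and,
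along with each $F$, the maximal $L\subset F$ with $f_L>2f_F$. Define $\mathcal G$
in the same way from the $g_L$. As usual,
\begin{equation}\label{princ}
\sum_{\mathcal F}f_F^p\,\sigma(F)\lesssim\|f\|_p^p,\qquad
\sum_{\mathcal G}g_G^q\,\mu(E_G)\lesssim\|g\|_q^q .
\end{equation}
To each $L$ with $L^\flat\ne\emptyset$ attach the pair $(F,G)$ of the smallest
members of $\mathcal F$ and $\mathcal G$ containing $L^\flat$ and $L$,
respectively. Summing over the distinct pairs that occur, we get
$$
\int R_0f\cdot g\,d\mu\le4\sum_{(F,G)}f_F\,g_G\int_{E_G}R_0\one_F\,d\mu .
$$
Consider the pairs with $|G|\le|F|$. The interval $L^\flat$ lies in $G$ or in
$G^\flat$, and $F$ is the smallest member of $\mathcal F$ containing that interval.
Thus each $G$ is paired with at most two intervals $F$. The numbers $g_G$ grow
geometrically along nested intervals, so for a fixed $F$ the sum over $G$ is at
most a constant times
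$$
f_F\,\|R_0\one_F\|_{L^p(\mu)}\Big(\sum_{G\text{ paired with }F}g_G^q\,\mu(E_G)\Big)^{1/q}.
$$
The testing hypothesis, H\"older's inequality and \eqref{princ} give the bound
$C\|f\|_p\|g\|_q$. The pairs with $|F|<|G|$ are treated in the same way, using
\eqref{dualtest} for $E=E_G$.
\qed
\bigskip

\noindent{\bf Proof of Proposition \ref{abs}.} \
Since $\sum\|f_i\|_p^p\le\|\Phi\|_p^p$ and $\sum\|g_j\|_q^q\le\|\Psi\|_q^q$, the
pairs with $J_i=J_j$ and the pair $i=j=0$ are handled by H\"older's inequality. If
$J_j$ is contained in a half $K$ of $J_i$, then $f_i$ is constant on $K$, and
\begin{equation}\label{nested}
[f_i,g_j]=[f_i\one_K,g_j]+[f_i\one_{K'},g_j].
\end{equation}
For $i=0$ only the first term is present, with $K=I_0$. There is a similar formula
with the roles of $f_i$ and $g_j$ reversed.

{\it Step 1: disjoint supports.} Here we estimate the pairs with
$J_i\cap J_j=\emptyset$, the last terms in \eqref{nested}, and their counterparts.
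In each of them the two functions are supported in opposite halves of some
interval $K$, say in $K_-$ and $K_+$, respectively. Write $c=c_K$. The first
function is $f=f_i\one_{K_-}$, where either $J_i\subseteq K_-$ or $J_i=K$. Put
$\theta_{i,K}=\min\{1,|J_i|/\dist(c,J_i)\}$. For $t>0$,
$$
\Big|\int f(y)e^{-t(c-y)}\,d\sigma(y)\Big|
\lesssim\theta_{i,K}\int|f(y)|e^{-t(c-y)/4}\,d\sigma(y).
$$
This is trivial if $\theta_{i,K}=1$. Otherwise $f$ has mean zero, and the
exponential oscillates on $J_i$ by at most $t|J_i|\exp(-t\,\dist(c,J_i))$.

Let $\Phi_K=\sum_i\theta_{i,K}|f_i|\one_{K_-}$, summed over these $i$, and define
$\Psi_K$ on $K_+$ in the same way. From
$(x-y)^{-1}=\int_0^\infty e^{-t(x-c)}e^{-t(c-y)}\,dt$ we see that the terms
belonging to $K$ add up to at most
$$
C\,[\Phi_K,\Psi_K]\le C\,\|\Phi_K\|_p\|\Psi_K\|_q .
$$
For fixed $i$, as $K$ runs upward through the intervals with $J_i\subseteq K_-$, the
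distance from $c_K$ to $J_i$ at least doubles at each step. It is either $0$ or at
least $|J_i|$. Hence $\sum_K\theta_{i,K}\lesssim1$, so that
$\sum_K\Phi_K\lesssim\Phi$ and $\sum_K\|\Phi_K\|_p^p\lesssim\|\Phi\|_p^p$. The same
applies to $\Psi$, and H\"older's inequality finishes this step.

{\it Step 2: nested supports.} The hypotheses are symmetric in $(\sigma,p)$ and
$(\omega,q)$, so it remains to estimate the first terms on the right of
\eqref{nested}. Let $V_K$ be the value on $K$ of $\sum_{J_i=\widehat K}|f_i|$, with
$V_{I_0}=|f_0|$, and let $W_K=\sum_{L\supseteq K}V_L$. Then
$\sum_KV_K\one_K\le\Phi$, and $W_K\le\Phi$ on $K$. The sum in question is at most
$\int\Psi\,U\,d\omega$, where
$$
U=\max_{j\ne0}\sum_{K\supseteq J_j}V_K\,|\Delta_jH\one_K| .
$$
Divide $X$ into disjoint sets $X_j$ on which the maximum is attained at $j$, and put
$$
m_j=\int_{X_j}|e_j|^p\,d\omega\le\omega(J_j),\qquad
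\beta_j(E)=m_j^{1/p}\big((H\one_E)_{A_j^-}-(H\one_E)_{A_j^+}\big).
$$
We have to prove that
\begin{equation}\label{goal}
\|U\|_p^p=\sum_j\Big(\sum_{K\supseteq J_j}V_K|\beta_j(K)|\Big)^p\lesssim\|\Phi\|_p^p .
\end{equation}
By Doob's inequality and the boundedness of $H$,
\begin{equation}\label{test}
\sum_j|\beta_j(I)|^p\lesssim\sigma(I),\qquad I\in\mathcal D .
\end{equation}

For $x\in A_j^-$, $x'\in A_j^+$ and $y\in J_j^\perp$, we have
$$
\frac1{x-y}-\frac1{x'-y}=\frac{x'-x}{(x-y)(x'-y)}>0 .
$$
Let $d_j\le|J_j|$ be the $\omega\times\omega$-average of $x'-x$, and put
$\mu_j=m_jd_j^p$. For $E\subset J_j^\perp$ it follows that
\begin{equation}\label{mono}
\frac{\mu_j^{1/p}}4\int_E\frac{d\sigma(y)}{(y-c_{J_j})^2}\le\beta_j(E)
\le\mu_j^{1/p}\int_E\frac{d\sigma(y)}{\dist(y,J_j)^2}.
\end{equation}
Moreover, $\beta_j(\widehat L)=\beta_j(L)+\beta_j(L')$ for $L\supseteq J_j$. Thus
$\beta_j(K)$ increases with $K\supseteq J_j$.

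The negative part $\psi_j(K)=\max\{-\beta_j(K),0\}$ decreases as $K$ grows. Therefore
\begin{align*}
\Big(\sum_KV_K\psi_j(K)\Big)^p
&\le p\sum_KV_K\psi_j(K)\Big(\sum_{L\supseteq K}V_L\psi_j(L)\Big)^{p-1}\\
&\le p\sum_KV_KW_K^{p-1}\psi_j(K)^p,
\end{align*}
where $K\supseteq J_j$ throughout. By \eqref{test}, the sum over $j$ is at most a
constant times $\sum_KV_KW_K^{p-1}\sigma(K)\le\|\Phi\|_p^p$.

To treat the positive part, let $F_j$ be the smallest $K\supseteq J_j$ with
$\beta_j(K)\ge0$, discarding $j$ if there is none. Summation by parts gives
\begin{equation}\label{abel}
\sum_{K\supseteq F_j}V_K\beta_j(K)=W_{F_j}\beta_j(F_j)
+\sum_{F_j\subseteq L\ne I_0}W_{\widehat L}\,\beta_j(L').
\end{equation}
For each $j$, assign the mass $\beta_j(F_j)^p$ to $F_j$, and the mass
$\beta_j(L')^p$ to $\widehat L$ for each $L\supseteq F_j$. Let $b_K$ be the total
mass assigned to $K$. For $I\supseteq F_j$ we have
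$$
\beta_j(I)=\beta_j(F_j)+\sum_{F_j\subseteq L\subsetneq I}\beta_j(L'),
$$
with nonnegative terms, so \eqref{test} yields
$\sum_{K\subseteq I}b_K\lesssim\sigma(I)$. Hence
$\sum_{W_K>t}b_K\lesssim\sigma(\{\Phi>t\})$ for all $t>0$, and
$\sum_Kb_KW_K^p\lesssim\|\Phi\|_p^p$. This takes care of the first term in
\eqref{abel}, and of the terms (at most two) in which $L'$ is adjacent to $J_j$.

In the other terms $\dist(L',J_j)\ge|J_j|$. By \eqref{mono}, their sum is at most
$C\mu_j^{1/p}R\Phi(j)$, with $R$ as in Lemma \ref{pois}. Finally,
$$
\mu_j^{1/p}R\one_I(j)\le4\beta_j(I\cap F_j^\perp)\le4|\beta_j(I)| ,
$$
because $\beta_j(I\cap F_j^\perp)$ equals $\beta_j(I)$, $0$ or
$\beta_j(I)-\beta_j(F_j)$, according as $I$ is disjoint from $F_j$, is contained in
it, or strictly contains it. By \eqref{test}, Lemma \ref{pois} applies, and
\eqref{goal} follows.
\qed
\bigskip

\section{Splitting systems of Cauchy kernels}

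The main part of the argument concerns Cauchy kernels in $L^q$ of an arbitrary
measure.

\begin{Thm}\label{cauchy}
Let $p\ne2$, let $\sigma$ be a positive measure on $\rl$, and let
$$
x_n(t)=\frac{a_n}{\zeta_n-t},\qquad a_n>0,\quad\Im\zeta_n>0,
$$
be finitely many functions in $L^q(\sigma)$. Suppose that, for all $c$,
\begin{equation}\label{UL}
\Big\|\sum c_nx_n\Big\|_q\le B\|c\|_q,\qquad
\Big\|\Big(\sum|c_nx_n|^2\Big)^{1/2}\Big\|_q\ge B^{-1}\|c\|_q .
\end{equation}
Then the indices can be divided into $r$ classes, on each of which
$\|\sum c_nx_n\|_q\ge\kappa\|c\|_q$. Here $r$ and $\kappa>0$ depend only on $p$ and
$B$.
\end{Thm}

We begin by passing to the setting of Section 4. Choose a large interval $I_0$, and
let $I_n$ be a dyadic subinterval whose closure contains $\Re\zeta_n$ and which
satisfies $|I_n|/2\le\Im\zeta_n<|I_n|$. We may assume that $\sigma$ is carried by
the centers of the minimal intervals of $\mathcal D$, and that these intervals are
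shorter than all the $I_n$. Indeed, only finitely many continuous functions and
finitely many partitions are involved, so the general case follows by
approximation, with $2B$ in place of $B$.

Note that $\|x_n\|_q\asymp1$. If $N$ indices share the same $I_n$, then their
functions $|x_n|$ are pointwise comparable, and for each $t$ the values $x_n(t)$ lie
in an angle of opening $2\pi/3$. Hence $N\lesssim N^{1/q}$ by \eqref{UL}. After a
first partition, we may thus assume that the $I_n$ are distinct. Let $y_n$ be the
center of $I_n$, and put
$$
w_n=a_n^p,\qquad\omega=\sum_nw_n\delta_{y_n},\qquad
\mathcal Cf(y_n)=\int\frac{f(t)}{\zeta_n-t}\,d\sigma(t).
$$
The first inequality in \eqref{UL} says that $\mathcal C:L^p(\sigma)\to L^p(\omega)$
has norm at most $B$. So does the positive operator $\mathcal P$ with kernel
$-\Im(\zeta_n-t)^{-1}$. Considering $t\in I_n$ and $t\notin I_n$ separately, we find
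that
\begin{equation}\label{CH}
|\mathcal Cf-Hf|\lesssim\mathcal P|f| .
\end{equation}
In particular, $\|H\|\lesssim1$.

To check \eqref{Ap}, let $t_0$ be a median of $\sigma$ on $I$. At least half of
$\omega(I)$ comes from points $\zeta_n$ on one side of $t_0$, say those with
$\Re\zeta_n\ge t_0$. For these points and for $t\in I$, $t\le t_0$, the difference
$\zeta_n-t$ lies in the first quadrant and has modulus at most $2|I|$. Applying
$\mathcal C$ to $\one_{I\cap(-\infty,t_0]}$ gives \eqref{Ap} up to a constant.
Proposition \ref{abs} is therefore at our disposal.

Our next task is to construct dual vectors to which it can be applied. The
martingale differences in the next two lemmas refer to $\sigma$.

\begin{Lem}\label{var}
For each $n$, we have $\big\|\sum_i|\Delta_ix_n|\big\|_q\lesssim1$.
\end{Lem}

\beginpf
Write $\mathcal V\phi=\sum_i|\Delta_i\phi|$. We first show that, for an interval $U$
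and $1<r<\infty$,
\begin{equation}\label{restr}
\|\mathcal V\one_U\|_r\le C_r\,\sigma(U)^{1/r}.
\end{equation}
The term $\Delta_0$ is harmless, and the cells meeting both $U$ and its complement
lie in two chains. Let $A_0\supset A_1\supset\dots$ be such a chain, where
$A_{k+1}$ is one of the two parts of $A_k$. Let $d_k$ be the martingale difference
of $\one_U$ on $A_k$, and let $D_k$ be the part of $A_k$ of smaller measure. The
integrals of $|d_k|$ over the two parts are equal, and $|d_k|\le2M\one_U$ on $D_k$.
For $g\ge0$, the averages of $g$ over both parts are at most $2Mg$ on $D_k$. Thus
$$
\int|d_k|\,g\,d\sigma\lesssim\sigma(D_k)\,\min_{D_k}\,(M\one_U\cdot Mg).
$$
The sets $D_k$ different from $A_{k+1}$ are disjoint. The others are nested, and
each has at most half the measure of the preceding one. Hence the sum over $k$ is
at most $C\int M\one_U\cdot Mg\,d\sigma$, which proves \eqref{restr}.

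Each of the functions $u=(\Re x_n)_+$, $(\Re x_n)_-$, $-\Im x_n$ is nonnegative, and
its superlevel sets are intervals. We have $\mathcal Vu\le\sum_{k\in\mathbb Z}v_k$,
where
$$
v_k=\int_{2^k}^{2^{k+1}}\mathcal V\one_{\{u>t\}}\,dt,\qquad
\|v_k\|_r\le C_r\,2^k\sigma(\{u>2^k\})^{1/r}.
$$
We conclude as in the Marcinkiewicz theorem. Fix $1<r_1<q<r_2$. Then
$$
\sigma(\{\mathcal Vu>2^{l+1}\})\le2^{-lr_1}\Big(\sum_{k>l}\|v_k\|_{r_1}\Big)^{r_1}
+2^{-lr_2}\Big(\sum_{k\le l}\|v_k\|_{r_2}\Big)^{r_2}.
$$
Multiply by $2^{lq}$ and sum over $l$. Young's inequality for convolution with a
geometric sequence gives
$\|\mathcal Vu\|_q^q\lesssim\sum_k2^{kq}\sigma(\{u>2^k\})\lesssim\|u\|_q^q$.
\qed
\bigskip

The assumption $p\ne2$ enters only through the following observation, taken from
Dor \cite{dor}. For a finite family of functions $u_k$, put
$\mathcal N_s=\|(\sum|u_k|^s)^{1/s}\|_q$. By H\"older's inequality,
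$\mathcal N_t\le\mathcal N_s^{s/t}\mathcal N_\infty^{1-s/t}$ for $s<t$. Taking
$\{s,t\}=\{2,q\}$, we obtain
\begin{equation}\label{dor}
q\ne2\ \text{ and }\ \mathcal N_2\asymp\mathcal N_q
\quad\Longrightarrow\quad\mathcal N_\infty\gtrsim\mathcal N_q .
\end{equation}

\begin{Lem}\label{dual}
There are functions $\alpha_n$ and a number $\delta\gtrsim1$ such that
$\int\alpha_nx_n\,d\sigma\ge\delta$ for all $n$, and
\begin{equation}\label{synth}
\Big\|\sum_{n,i}|c_n|\,|\Delta_i\alpha_n|\Big\|_{L^p(\sigma)}\lesssim\|c\|_p .
\end{equation}
\end{Lem}

\beginpf
Put $u_{n,i}=|\Delta_ix_n|$, and form $\mathcal N_s$ for the family
$\{c_nu_{n,i}\}$. By \eqref{UL}, Khintchine's inequality and the Hilbert space
valued Burkholder inequality \cite{bur}, we have $\mathcal N_2\asymp\|c\|_q$.

We claim that also $\sum_i\|u_{n,i}\|_q^q\asymp1$ for each $n$. Consider the family
with this single $n$. Then $\mathcal N_2\asymp1$, and
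$\mathcal N_q\le\mathcal N_1\lesssim1$ by Lemma \ref{var}. If $q<2$, then
$\mathcal N_q\ge\mathcal N_2$. If $q>2$, then
$\mathcal N_2\le\mathcal N_1^\vartheta\mathcal N_q^{1-\vartheta}$ for some
$\vartheta\in(0,1)$. The claim follows in both cases.

Thus, for the full family, $\mathcal N_q\asymp\|c\|_q$, and \eqref{dor} gives
$\mathcal N_\infty^q\ge\delta\|c\|_q^q$ with $\delta\gtrsim1$. Now
$\mathcal N_\infty^q$ is the maximum of
$\sum_n|c_n|^q\sum_i\int\chi_{n,i}u_{n,i}^q\,d\sigma$ over all families of functions
$\chi_{n,i}\ge0$ with $\sum_{n,i}\chi_{n,i}\le1$. By the minimax theorem, there is one
such family for which
$$
\sum_i\int\chi_{n,i}u_{n,i}^q\,d\sigma\ge\delta\qquad\text{for every }n .
$$
Put $\phi_{n,i}=\chi_{n,i}u_{n,i}^{q-2}\,\overline{\Delta_ix_n}$ (zero where $u_{n,i}=0$)
and $\alpha_n=\sum_i\Delta_i\phi_{n,i}$. The last sum equals
$\int\alpha_nx_n\,d\sigma$. By Jensen's inequality,
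$$
\Big\|\sum_{n,i}|c_n\phi_{n,i}|\Big\|_p^p
\le\sum_{n,i}|c_n|^p\int\chi_{n,i}u_{n,i}^q\,d\sigma\lesssim\|c\|_p^p .
$$
Finally, $\Delta_i\alpha_n=\Delta_i\phi_{n,i}$, and
$\int|\Delta_i\phi|\,g\,d\sigma\le2\int|\phi|\,Mg\,d\sigma$ for $g\ge0$. Duality
yields \eqref{synth}.
\qed
\bigskip

The last ingredient is the paving of nonnegative matrices, in the manner of
\cite{bhkw}. We include the short proof.

\begin{Lem}\label{pave}
Let $T$ be a finite square matrix with nonnegative entries, and let $r\ge2$. The
indices can be divided into $r$ classes so that each diagonal block of $T$, with
its main diagonal removed, has norm at most $(2/r)^{1/q}\|T\|$ on $\ell^p$.
\end{Lem}

\beginpf
We may assume that all entries are positive. Let $\xi$ be a positive vector at
which $T$ attains its norm, and let $\eta=T\xi$. Then
$\sum_kT_{kn}\eta_k^{p-1}=\|T\|^p\xi_n^{p-1}$. The matrix $b_{kn}=T_{kn}\xi_n/\eta_k$ is
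stochastic, so $\sum_kv_kb_{kn}=v_n$ for some positive vector $v$.

Write $n\sim k$ if $n$ and $k$ are distinct and in the same class, and choose the
partition that minimizes $\sum_{n\sim k}v_kb_{kn}$. Moving one index $k$ to another
class cannot decrease this sum. Hence
$\sum_{n:\,n\sim k}(v_kb_{kn}+v_nb_{nk})\le2v_k/r$, and in particular
$\sum_{n:\,n\sim k}T_{kn}\xi_n\le2\eta_k/r$. By H\"older's inequality,
$$
\Big(\sum_{n:\,n\sim k}T_{kn}|c_n|\Big)^p
\le(2\eta_k/r)^{p-1}\sum_nT_{kn}\xi_n^{1-p}|c_n|^p .
$$
It remains to sum over $k$.
\qed
\bigskip

\noindent{\bf Proof of Theorem \ref{cauchy}.} \
Let $\vep$ be the reciprocal of a large integer, to be fixed below. The indices
with $w_k>\vep\,\omega(I_0)$, at most $1/\vep$ in number, are put into classes of
their own. For any other $k$, let $Q_k$ be the smallest cell containing $y_k$ with
$\omega(Q_k)\ge w_k/\vep$.

We divide these indices into $1/\vep$ classes as follows. List the cells so that
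those contained in any given cell are consecutive. For each integer $l$, arrange
the indices with $2^l\le w_k<2^{l+1}$ in the order of their cells $Q_k$, and
distribute them cyclically among the classes. Given a cell $Q$, let $N_l$ be the
number of these indices with $Q_k\subseteq Q$. Then $\sum2^lN_l\le\omega(Q)$, and
$N_l=0$ unless $2^l\le\vep\,\omega(Q)$. So each class $S$ satisfies
$$
\sum_{k\in S,\ Q_k\subseteq Q}w_k
\le\sum_{2^l\le\vep\omega(Q)}(\vep N_l+1)2^{l+1}\le6\vep\,\omega(Q).
$$
By the martingale Carleson embedding theorem,
\begin{equation}\label{thin}
\sum_{k\in S}w_k|\phi_{Q_k}|^p\lesssim\vep\,\|\phi\|^p_{L^p(\omega)} .
\end{equation}

Fix a class $S$ and consider the matrix
$$
G_{kn}=\int\alpha_nx_k\,d\sigma=w_k^{1/p}\,\mathcal C\alpha_n(y_k),\qquad k,n\in S .
$$
Its diagonal entries are at least $\delta$. With
$\gamma_k=\one_{\{y_k\}}-w_k\,\omega(Q_k)^{-1}\one_{Q_k}$, we write $G=G'+G''$, where
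\begin{align*}
G'_{kn}&=w_k^{1/p}(H\alpha_n)_{Q_k},\\
G''_{kn}&=w_k^{-1/q}[\alpha_n,\gamma_k]+w_k^{1/p}(\mathcal C-H)\alpha_n(y_k).
\end{align*}
By \eqref{synth} and \eqref{thin}, $\|G'\|\lesssim\vep^{1/p}$ on $\ell^p$. We fix
$\vep$ so that $\|G'\|\le\delta/8$. The off-diagonal part of any principal
submatrix of $G'$ then has norm at most $\delta/4$.

We claim that the matrix $(|G''_{kn}|)$ has norm at most $C/\vep$ on $\ell^p$. For
the second summand this follows from \eqref{CH} and \eqref{synth}. For the first,
let $Q_k^*$ be the part of $Q_k$ containing $y_k$, so that $\omega(Q_k^*)<w_k/\vep$.
Along a decreasing chain of cells, the $\omega$-averages of $\one_{\{y_k\}}$ first
increase and then may drop to zero. Hence, with martingale differences now taken
for $\omega$,
$$
\sum_j|\Delta_j\gamma_k|\le2\cdot\one_{Q_k^*}+\frac{w_k}{\omega(Q_k)}\one_{Q_k}.
$$
The integral of this function against $\phi\ge0$ is at most
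$(3/\vep)\,w_kM\phi(y_k)$. By duality,
$$
\Big\|\sum_{k,j}|b_k|\,w_k^{-1/q}|\Delta_j\gamma_k|\Big\|_{L^q(\omega)}
\lesssim\vep^{-1}\|b\|_q .
$$
Expand $\alpha_n$ and $\gamma_k$ in Haar functions. Apply Proposition \ref{abs} to
the multiples $f_i$ and $g_j$ of the Haar functions for which
$$
|f_i|=\sum_n|c_n||\Delta_i\alpha_n|,\qquad
|g_j|=\sum_k|b_k|\,w_k^{-1/q}|\Delta_j\gamma_k| .
$$
Together with \eqref{synth}, this gives
$$
\sum_{k,n}|b_k||c_n|\,w_k^{-1/q}\big|[\alpha_n,\gamma_k]\big|
\lesssim\vep^{-1}\|b\|_q\|c\|_p ,
$$
as claimed.

By Lemma \ref{pave}, we can divide $S$ into a bounded number of subclasses on which
the off-diagonal part of $G''$ has norm at most $\delta/4$. On each subclass the
off-diagonal part of $G$ has norm at most $\delta/2$. So, for $c$ supported there,
$$
\frac\delta2\|c\|_q\le\sup_{\|b\|_p\le1}
\Big|\int\Big(\sum_nb_n\alpha_n\Big)\Big(\sum_kc_kx_k\Big)d\sigma\Big|
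\lesssim\Big\|\sum_kc_kx_k\Big\|_q ,
$$
by \eqref{synth} once again.
\qed
\bigskip

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}}

The passage from $K^q_\Theta$ to Cauchy kernels rests on a simple fact.

\begin{Lem}\label{half}
Let $\Gamma\subset\tz$ be a half-circle and $Z=\{z\in\tz:\Theta(z)\in\Gamma\}$. Then
$\|f\|_q\lesssim\|\one_Zf\|_q$ for all $f\in K^q_\Theta$.
\end{Lem}

\beginpf
If $h\in K^p_\Theta$, then $\int\Theta^kf\overline h\,dm=0$ for every integer $k\ne0$.
Approximating $\one_\Gamma$ by its Fej\'er means, we get
$\int_Zf\overline h\,dm=\frac12\int f\overline h\,dm$. Thus $f=2P_\Theta(\one_Zf)$.
\qed
\bigskip

\begin{Prop}\label{square}
Let $p\ne2$. Suppose that $\{\tilde k_{\lambda_n}\}$ is $p$-Bessel with bound $B$,
and that
\begin{equation}\label{sq}
\Big\|\Big(\sum|c_n\tilde k_{\lambda_n}|^2\Big)^{1/2}\Big\|_q\ge B^{-1}\|c\|_q
\end{equation}
for all finite sequences $c$. Then $\{\tilde k_{\lambda_n}\}$ is a finite union of
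$p$-Riesz sequences, whose number and lower bounds depend only on $p$ and $B$.
\end{Prop}

\beginpf
By a diagonal argument, it suffices to treat finite sequences with uniform
constants. Let $0<\eta\le1/2$. Dividing the points into $O(\eta^{-2})$ classes, we
may assume that $|\Theta(\lambda_n)-\xi|\le\eta$ for a fixed $\xi\in\dd$ and all $n$.
Choose the half-circle $\Gamma$ so that $|1-\overline\xi\Theta|\ge1$ on $Z$. Put
$$
x_n(z)=\frac{\|k_{\lambda_n}\|_q^{-1}}{1-\overline\lambda_nz},\qquad
Yc=\sum_nc_nx_n\in L^q(Z).
$$
On $Z$ we have
\begin{equation}\label{ident}
\sum_nc_n\tilde k_{\lambda_n}=(1-\overline\xi\Theta)Yc+\Theta\,Yc',\qquad
c_n'=\big(\overline\xi-\overline{\Theta(\lambda_n)}\big)c_n .
\end{equation}
Hence $\|Y\|\le B+\eta\|Y\|$, and $\|Y\|\le2B$. By Lemma \ref{half} and Khintchine's
inequality, \eqref{sq} remains true, with another constant, if we integrate only
over $Z$. Since $|\tilde k_{\lambda_n}|\le2|x_n|$, the functions $x_n$ satisfy
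\eqref{UL} in $L^q(Z)$, with a constant independent of $\eta$.

If $z=(t-i)/(t+i)$ and $\lambda=(\zeta-i)/(\zeta+i)$, then
$$
\overline{\Big(\frac1{1-\overline\lambda z}\Big)}=\frac{i(\zeta+i)(t-i)}{2(\zeta-t)} .
$$
The factor $t-i$ can be absorbed in the measure, and unimodular constants in the
coefficients. So Theorem \ref{cauchy} applies, and yields classes on which
$\|Yc\|_q\ge\kappa\|c\|_q$, with $\kappa$ independent of $\eta$. On these classes,
\eqref{ident} gives
$\|\sum c_n\tilde k_{\lambda_n}\|_q\ge(\kappa-2B\eta)\|c\|_q$. It remains to take
$\eta\le\kappa/(4B)$.
\qed
\bigskip

\noindent{\bf Proof of Theorem \ref{thmB}.} \
The case $p=2$ is contained in \cite{mss}. If $p<2$, then $q>2$, and the left-hand
side of \eqref{sq} is at least
$(\sum\|c_n\tilde k_{\lambda_n}\|_q^q)^{1/q}=\|c\|_q$. Thus Proposition \ref{square}
applies.
\qed
\bigskip

\noindent{\bf Proof of Theorem \ref{thmC}.} \
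Condition \eqref{D} implies \eqref{sq}, so it is sufficient. Conversely, for a
$p$-Riesz sequence, Khintchine's inequality shows that the family
$\{c_n\tilde k_{\lambda_n}\}$ satisfies $\mathcal N_2\asymp\|c\|_q=\mathcal N_q$. Then
\eqref{D} follows from \eqref{dor}. Finally, \eqref{D} passes to finite unions,
since one of the pieces carries a fixed proportion of $\|c\|_q^q$.
\qed
\bigskip

\noindent{\bf Proof of Corollary \ref{cor}.} \
Let $p>2$ and $D_n=\|k_{\lambda_n}\|_2^2$. In both cases we have
\begin{equation}\label{norms}
\|k_{\lambda_n}\|_s\asymp D_n^{1-1/s},\qquad1<s\le\infty,
\end{equation}
with constants independent of $n$, and a sequence of points that is Bessel for one
exponent is Bessel for all of them.

For a one-component $\Theta$, the estimate \eqref{norms} is due to Aleksandrov
\cite{al}, and the class of measures $\mu$ with $K^s_\Theta\subset L^s(\mu)$ does
not depend on $s\in(1,\infty)$ by \cite{al,vt}. We apply this to
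$\mu=\sum D_n^{-1}\delta_{\lambda_n}$. Under \eqref{hnp}, we have
$|k_{\lambda_n}(z)|\asymp|1-\overline\lambda_nz|^{-1}$ on the closed disk, which gives
\eqref{norms}. Testing the embedding on the functions $k_{\lambda_n}$ then shows that
$\mu$ is a Carleson measure, so it serves for every exponent.

In particular, the functions $k_{\lambda_n}/\|k_{\lambda_n}\|_3$ satisfy
\eqref{upper} in $L^3$. By Khintchine's inequality and \eqref{dor},
$$
\int\sup_nt_n\frac{|k_{\lambda_n}|^3}{\|k_{\lambda_n}\|_3^3}\,dm\gtrsim\sum_nt_n,
\qquad t_n\ge0 .
$$
Since $q<3$, \eqref{norms} implies that
$|k_{\lambda_n}|^3/\|k_{\lambda_n}\|_3^3\lesssim|\tilde k_{\lambda_n}|^q$ pointwise.
Hence \eqref{D} holds, and Theorem \ref{thmC} applies. For $p\le2$ we use Theorem
\ref{thmB}.
\qed
\bigskip

\begin{thebibliography}{99}

\bibitem{al} A. B. Aleksandrov, Embedding theorems for coinvariant subspaces of the
shift operator. II, {\it J. Math. Sci.} {\bf 110} (2002), 2907--2929.

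\bibitem{ah} E. Amar, A. Hartmann, Uniform minimality, unconditionality and
interpolation in backward shift invariant subspaces, {\it Ann. Inst. Fourier}
{\bf 60} (2010), 1871--1903.

\bibitem{bd} A. Baranov, K. Dyakonov, The Feichtinger conjecture for reproducing
kernels in model subspaces, {\it J. Geom. Anal.} {\bf 21} (2011), 276--287.

\bibitem{bms} Yu. Belov, T. Y. Mengestie, K. Seip, Discrete Hilbert transforms on
sparse sequences, {\it Proc. London Math. Soc.} {\bf 103} (2011), 73--105.

\bibitem{bhkw} K. Berman, H. Halpern, V. Kaftal, G. Weiss, Matrix norm inequalities
and the relative Dixmier property, {\it Integral Equations Operator Theory}
{\bf 11} (1988), 28--48.

\bibitem{bt} J. Bourgain, L. Tzafriri, Invertibility of ``large'' submatrices with
applications to the geometry of Banach spaces and harmonic analysis,
{\it Israel J. Math.} {\bf 57} (1987), 137--224.

\bibitem{bur} D. L. Burkholder, Explorations in martingale theory and its
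applications, Lecture Notes in Math. {\bf 1464}, Springer, 1991, 1--66.

\bibitem{cclv} P. G. Casazza, O. Christensen, A. Lindner, R. Vershynin, Frames and
the Feichtinger conjecture, {\it Proc. Amer. Math. Soc.} {\bf 133} (2005),
1025--1033.

\bibitem{ct} P. G. Casazza, J. C. Tremain, The Kadison--Singer problem in
mathematics and engineering, {\it Proc. Natl. Acad. Sci. USA} {\bf 103} (2006),
2032--2039.

\bibitem{dor} L. E. Dor, On projections in $L_1$, {\it Ann. of Math.} {\bf 102}
(1975), 463--474.

\bibitem{hnp} S. V. Hruscev, N. K. Nikol'skii, B. S. Pavlov, Unconditional bases of
exponentials and of reproducing kernels, Lecture Notes in Math. {\bf 864},
Springer, 1981, 214--335.

\bibitem{hyt} T. P. Hyt\"onen, The two-weight inequality for the Hilbert transform
with general measures, {\it Proc. London Math.~Soc.} {\bf 117} (2018), 483--526.

\bibitem{lac} M. T. Lacey, Two-weight inequality for the Hilbert transform: a real
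variable characterization, II, {\it Duke Math. J.} {\bf 163} (2014), 2821--2840.

\bibitem{lssu} M. T. Lacey, E. T. Sawyer, C.-Y. Shen, I. Uriarte-Tuero, Two-weight
inequality for the Hilbert transform: a real variable characterization, I,
{\it Duke Math. J.} {\bf 163} (2014), 2795--2820.

\bibitem{lssuw} M. T. Lacey, E. T. Sawyer, C.-Y. Shen, I. Uriarte-Tuero,
B. D. Wick, Two weight inequalities for the Cauchy transform from $\rl$ to
$\mathbb C_+$, arXiv:1310.4820.

\bibitem{lsu} M. T. Lacey, E. T. Sawyer, I. Uriarte-Tuero, A two weight inequality
for the Hilbert transform assuming an energy hypothesis, {\it J. Funct. Anal.}
{\bf 263} (2012), 305--363.

\bibitem{mss} A. W. Marcus, D. A. Spielman, N. Srivastava, Interlacing families II:
Mixed characteristic polynomials and the Kadison--Singer problem,
{\it Ann. of Math.} {\bf 182} (2015), 327--350.

\bibitem{ntv} F. Nazarov, S. Treil, A. Volberg, Two weight estimate for the Hilbert
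transform and corona decomposition for non-doubling measures, arXiv:1003.1596.

\bibitem{saw} E. T. Sawyer, A characterization of two weight norm inequalities for
fractional and Poisson integrals, {\it Trans. Amer. Math. Soc.} {\bf 308} (1988),
533--545.

\bibitem{sw} E. T. Sawyer, B. D. Wick, The Hyt\"onen--Vuorinen $L^p$ conjecture for
the Hilbert transform, with an extended energy side condition, when
$\frac43<p<4$ and the measures share no point masses, arXiv:2308.10733.

\bibitem{ss} H. S. Shapiro, A. L. Shields, On some interpolation problems for
analytic functions, {\it Amer. J. Math.} {\bf 83} (1961), 513--532.

\bibitem{vt} A. L. Volberg, S. R. Treil, Embedding theorems for invariant subspaces
of the inverse shift operator, {\it J. Soviet Math.} {\bf 42} (1988), 1562--1572.

\end{thebibliography}

\end{document}
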